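\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\Ve}{\mathcal V_\eps}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D_\eps}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\fP}{\mathfrak P}
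\newcommand{\fm}{\mathfrak m}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bfseries Viscous heating and nonlinear Brinkman limits\\ in critically perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we homogenize the incompressible Navier--Stokes--Fourier system, with temperature-dependent viscosity and viscous heating, in a torus perforated by holes of critical size. The heat released at a hole raises the surrounding temperature by an amount of order one. As a result, the limiting Brinkman drag is a nonlinear function of the velocity. In two dimensions we compute this function explicitly. Weak solutions converge to the resulting system, along subsequences and on every time interval, for arbitrary finite-energy data and for every continuous viscosity with positive upper and lower bounds. In three dimensions the drag is given by a coupled exterior Stokes--heat problem. Under an absorption condition, the squared distance between any weak solution and a Lipschitz effective solution is bounded by a constant times the sum of its initial value and $\eps^2$, where $\eps$ is the spacing of the holes. In both dimensions the effective heat source is the bulk dissipation plus the power of the drag.
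\end{abstract}

\section{Introduction}
A viscous fluid that moves past many small fixed obstacles feels them, on the large scale, as a distributed drag. For periodic obstacles with spacing $\eps$, this drag is comparable to the viscous force at one critical size, which is $\eps^3$ in three dimensions and $\exp(-\eps^{-2})$ in two. Building on the scalar theory of Cioranescu and Murat \cite{CM}, Allaire \cite{Allaire} proved that the stationary Stokes and Navier--Stokes equations then acquire a linear Brinkman term $\mu M_0u$. Feireisl, Namlyeyeva and Ne\v casov\'a \cite{FNN} treated the evolutionary problem.

For heat-conducting fluids, the critical size has been studied in models that omit the heat produced by friction. Feireisl, Lu and Sun \cite{FLS} considered a variable density, a viscosity $\mu(\vt)$ and a quasi-static heat equation whose source is linear in the velocity. They obtained the drag $\mu(\vt)M_0u$. Pan and Wang \cite{PWcrit} proved a squared error of order $\eps^2$ for a model of this type. Viscous heating is present in the work on the compressible Navier--Stokes--Fourier system, but there the holes are either comparable to their spacing \cite{FNT} or so small that they disappear in the limit \cite{LP,PS}. Lu and Pokorn\'y \cite{LP} point out the lack of results at the critical size. To our knowledge, the critical limit with viscous heating and temperature-dependent viscosity has not been identified even for an incompressible fluid of constant density.

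Our starting point is the method by which Pan and Wang \cite{PW} derive thermoviscous Darcy laws. They compare the microscopic velocity with a Stokes field whose viscosity is frozen at the effective temperature. A temperature estimate that does not see the fluid--solid interfaces controls the error in the viscosity, and the resulting stress is absorbed by the dissipation in a relative-energy inequality.

With viscous heating, the effective temperature is the wrong value at which to freeze. Near a three-dimensional hole of size $a$, the heat source has size $\mu|u|^2a^{-2}$ on a region of diameter $a$. It raises the temperature there by about $\mu|u|^2/\kappa$, however small the hole is. The hot regions are invisible in $L^1$, but they are the regions where the drag is produced. We therefore freeze the viscosity at a corrected temperature, which has to be found together with the Stokes field. The outcome is a nonlinear Brinkman law. A related effect is known for a scalar equation with a quadratic gradient term, for which Casado-D\'iaz \cite{CD} found a nonlinear limit term by a change of unknown.

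In two dimensions no smallness is needed. The drag is spread over about $\eps^{-2}$ dyadic scales, and the viscosity can be frozen on each circle around a hole. The main difficulty is that every scale may oscillate at its own diffusive frequency. We keep these oscillations in a random limit profile, which solves a one-dimensional cell problem against adapted test functions. Two conservation laws then determine the drag. One of them is an analogue of Kohlrausch's relation between temperature and voltage in a conductor \cite{Kohlrausch}, and of the corresponding relation for heated Couette flow \cite{Nahme}. In three dimensions we follow the scheme of \cite{PW}. Since the heat source is only integrable, their $L^\infty$ estimate of the temperature error is replaced by an estimate of its truncation, combined with Hardy's inequality.

The theorems also identify the heat source in a Brinkman medium, on which the engineering literature disagrees. For constant viscosity, Nield \cite{Nield} proposed $\mu M_0u\cdot u-\mu u\cdot\Delta u$, while Al-Hadhrami, Elliott and Ingham \cite{AEI} proposed $\mu M_0u\cdot u+2\mu|\D u|^2$. See \cite{BR} for a formal averaging argument. In the dilute limit we obtain the second expression.

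The three-dimensional theorem requires an absorption condition and a Lipschitz effective solution. We do not know whether the three-dimensional cell problem has a unique solution when the absorption condition fails.

\subsection{Problem formulation}
Let $d\in\{2,3\}$, $\T^d=\R^d/\mathbb Z^d$ and $\eps^{-1}\in\mathbb N$. The torus is the union of the cubes $Y_j$ of side $\eps$ centered at the points $x_j\in\eps\mathbb Z^d$. We write $B_j=B(x_j,\eps/4)$. Fix a smooth domain $T_0$ with connected exterior such that $0\in T_0$ and $\overline{T_0}\subset B(0,1)$. The holes are
\[
 \mathcal H_\eps=\bigcup_j\bigl(x_j+a_\eps\overline{T_0}\bigr),\qquad
 a_\eps=\begin{cases}\exp(-\eps^{-2}),&d=2,\\ \eps^3,&d=3.\end{cases}
\]
The conductivity $\kappa_\eps$ equals a constant $\kappa_s>0$ in $\mathcal H_\eps$ and a constant $\kappa_f>0$ elsewhere. We put $\kappa_*=\min\{\kappa_f,\kappa_s\}$ and $\D u=\frac12(\nabla u+\nabla u^{\mathrm T})$. For a given $T>0$, the microscopic system is
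\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
 \partial_tu_\eps+\Div(u_\eps\otimes u_\eps)-\Div\bigl(2\mu(\vt_\eps)\D u_\eps\bigr)+\nabla p_\eps&=f
   &&\text{in }(0,T)\times(\T^d\setminus\mathcal H_\eps),\\
 \Div u_\eps&=0&&\text{in }(0,T)\times\T^d,\\
 u_\eps&=0&&\text{in }(0,T)\times\mathcal H_\eps,\\
 \partial_t\vt_\eps+\Div(\vt_\eps u_\eps)-\Div(\kappa_\eps\nabla\vt_\eps)&=Q_\eps&&\text{in }(0,T)\times\T^d,
\end{aligned}\right.
\end{equation}
where $Q_\eps=2\mu(\vt_\eps)|\D u_\eps|^2$ is the viscous heating. Throughout the paper,
\begin{equation}\label{eq:coefficients}
 f\in L^2((0,T)\times\T^d),\qquad \mu\in C(\R),\qquad 0<\mu_*\le\mu\le\mu^*.
\end{equation}
We choose units in which the initial temperature is at least $1$. Only the values of $\mu$ on $[1,\infty)$ then matter.

The effective system on $(0,T)\times\T^d$ is
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
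 &\partial_tu+\Div(u\otimes u)-\Div\bigl(2\mu(\vt)\D u\bigr)+F(u,\vt)+\nabla p=f,\qquad \Div u=0,\\
 &\partial_t\vt+\Div(\vt u)-\kappa_f\Delta\vt=2\mu(\vt)|\D u|^2+F(u,\vt)\cdot u.
\end{aligned}\right.
\end{equation}
In two dimensions the drag is
\begin{equation}\label{eq:drag2}
 F(U,\theta)=4\pi U\int_0^1\mu\Bigl(\cK^{-1}\bigl(\cK(\theta)+(1-s^2)|U|^2\bigr)\Bigr)\dd s,
 \qquad \cK(\theta)=\int_1^\theta\frac{\kappa_f}{\mu(s)}\dd s.
\end{equation}

In three dimensions, let $\dot H^1=\{v\in L^6(\R^3):\nabla v\in L^2\}$, and let $\kappa$ equal $\kappa_s$ in $T_0$ and $\kappa_f$ elsewhere. The cell problem is to find a weak solution $(V,\tau)$, with $V-U\in\dot H^1$ and $\tau\in\dot H^1$, of
\begin{equation}\label{eq:cell}
\left\{\begin{aligned}
 -\Div\bigl(2\mu(\theta+\tau)\D V\bigr)+\nabla P=0,\quad\Div V&=0&&\text{in }\R^3\setminus\overline{T_0},\\
 V&=0&&\text{in }\overline{T_0},\\
 -\Div(\kappa\nabla\tau)&=2\mu(\theta+\tau)|\D V|^2&&\text{in }\R^3.
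\end{aligned}\right.
\end{equation}
The drag is defined by
\begin{equation}\label{eq:drag3}
 F(U,\theta)\cdot e=\int_{\R^3}2\mu(\theta+\tau)\D V:\D\phi\dd y\qquad(e\in\R^3),
\end{equation}
where $\phi$ is any solenoidal field with $\phi=0$ in $T_0$ and $\phi-e\in\dot H^1$. By the first equation in \eqref{eq:cell}, the integral does not depend on the choice of $\phi$.

\subsection{Weak solutions}
Let $\Ve$ be the space of solenoidal fields in $H^1(\T^d)$ that vanish in $\mathcal H_\eps$, with the $H^1$ norm. Initial data are called admissible if $u_\eps^0$ lies in the $L^2$ closure of $\Ve$, $\vt_\eps^0\in L^1(\T^d)$ and $\vt^0_\eps\ge1$. Let $\mathcal B$ be the set of nondecreasing concave functions $b\in C^2([1,\infty))$ that are constant near infinity. As in \cite{Feireisl}, the heat equation is expressed by renormalized inequalities and a bound on the total energy. See \cite{BFM} for the existence theory with slip boundary conditions.

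\begin{definition}[Finite-energy weak solution]\label{def:weak}
A pair $(u_\eps,\vt_\eps)$ is a weak solution of \eqref{eq:micro} if
\[
 u_\eps\in C_{\rm weak}([0,T];L^2)\cap L^2(0,T;\Ve),\qquad
 \vt_\eps\in L^\infty(0,T;L^1),\qquad\vt_\eps\ge1,
\]
if $\min\{\vt_\eps,M\}\in L^2(0,T;H^1)$ for every $M$, and if the following conditions hold.
\begin{enumerate}
\item[(i)] The momentum equation holds in $\mathcal D'(0,T;\Ve^*)$, and $u_\eps(0)=u_\eps^0$.
\item[(ii)] We have $\operatorname{ess\,lim}_{t\to0}\|\vt_\eps(t)-\vt_\eps^0\|_1=0$. For every $b\in\mathcal B$, in distributions on $(0,T)\times\T^d$,
\begin{equation}\label{eq:renormalized}
 \fm_b:=\partial_tb(\vt_\eps)+\Div\bigl(b(\vt_\eps)u_\eps-\kappa_\eps\nabla b(\vt_\eps)\bigr)
 \ge b'(\vt_\eps)Q_\eps-\kappa_\eps b''(\vt_\eps)|\nabla\vt_\eps|^2.
\end{equation}
\item[(iii)] For almost every $t\in(0,T)$,
\begin{equation}\label{eq:total}
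 \int_{\T^d}\Bigl(\tfrac12|u_\eps|^2+\vt_\eps\Bigr)(t)
 \le\int_{\T^d}\Bigl(\tfrac12|u^0_\eps|^2+\vt^0_\eps\Bigr)+\int_0^t\!\!\int_{\T^d}f\cdot u_\eps.
\end{equation}
\end{enumerate}
\end{definition}

Weak solutions exist for all admissible data, by Proposition~\ref{prop:existence}.

\subsection{Main results}
We begin with the plane, where \eqref{eq:coefficients} is the only assumption on the coefficients.

\begin{theorem}[Planar homogenization]\label{thm:planar}
Let $d=2$. Let $(u_\eps,\vt_\eps)$ be weak solutions with admissible data such that $u_\eps^0\to u_0$ in $L^2$ and $\vt^0_\eps\to\vt_0$ in $L^1$. Every sequence $\eps\to0$ has a subsequence along which
\[
 u_\eps\to u\ \text{ in }L^2_{t,x}\text{ and weakly in }L^2_tH^1_x,\qquad
 \vt_\eps\to\vt\ \text{ in }L^1_{t,x}.
\]
The limit satisfies $u\in C_tL^2_x\cap L^2_tH^1_x$ and $\vt\in L^\infty_tL^1_x\cap L^{3/2}_{t,x}\cap L^1_tW^{1,1}_x$. It is a distributional solution of \eqref{eq:limit} with data $(u_0,\vt_0)$ and with the drag \eqref{eq:drag2}. Moreover, $Q_\eps$ converges weakly as a measure to $2\mu(\vt)|\D u|^2+F(u,\vt)\cdot u$.
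\end{theorem}

\begin{remark}[The planar drag]
The law \eqref{eq:drag2} depends neither on $T_0$ nor on $\kappa_s$. For constant viscosity it is Allaire's law $4\pi\mu U$. If $\mu$ is strictly decreasing, as for a liquid, then $|F(U,\theta)|<4\pi\mu(\theta)|U|$ for $U\ne0$. If $\mu(s)=\mu_0e^{-\beta s}$ with $\beta>0$ on the temperature range that occurs in \eqref{eq:drag2}, then
\[
 F(U,\theta)=4\pi\mu(\theta)U\int_0^1\frac{\dd s}{1+N(1-s^2)}
 =4\pi\mu(\theta)\frac{\operatorname{arsinh}\sqrt N}{\sqrt{N(1+N)}}\,U,
 \qquad N=\frac{\beta\mu(\theta)|U|^2}{\kappa_f}.
\]
For large $N$, this drag decreases as the speed increases.
\end{remark}

In three dimensions we assume in addition that $\mu\in C^\infty(\R)$ and that $\mu'$ is bounded. A constant is called structural if it depends only on $T_0$, $\mu_*$, $\mu^*$, $\kappa_f$ and $\kappa_s$. Such constants are denoted by $C_*$. For $0<\Lambda\le\infty$, the absorption condition is
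\begin{equation}\label{eq:absorption}
 \chi(\Lambda):=\sup_{s,s'\ge1,\ s\ne s'}\min\{s,\Lambda\}\frac{|\mu(s)-\mu(s')|}{|s-s'|}\le c_0,
\end{equation}
where $c_0>0$ is a structural constant fixed in the proofs. The number $\Lambda$ will bound the squared effective velocity.

\begin{remark}[Scope of the absorption condition]
Since $\chi(\Lambda)\le\Lambda\|\mu'\|_\infty$, every viscosity law satisfies \eqref{eq:absorption} for some $\Lambda>0$. Some laws satisfy it with $\Lambda=\infty$, and the size of the flow is then unrestricted. An example is the Arrhenius law $\mu(s)=\mu_0e^{\beta/s}$, $s\ge1$, with small $\beta\ge0$, for which $\chi(\infty)\le\mu_0\beta e^\beta$.
\end{remark}

Write $\jy=1+|y|$. Let $V_0$ be the Stokes flow past $T_0$ with constant viscosity and far field $U$. The classical resistance matrix is given by $M_0U\cdot U=\int2|\D V_0|^2$. Let $\tau_0\in\dot H^1$ solve $-\Div(\kappa\nabla\tau_0)=2|\D V_0|^2$.

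\begin{proposition}[The heated cell problem]\label{prop:cell}
Assume \eqref{eq:absorption}. There is a structural constant $C_1\ge1$ such that, for $|U|^2\le\Lambda$ and $\theta\ge1$, problem \eqref{eq:cell} has exactly one solution with
\begin{equation}\label{eq:tau-bounds}
 C_1^{-1}|U|^2\le\jy\,\tau(y)\le C_1|U|^2.
\end{equation}
It satisfies
\begin{equation}\label{eq:cell-bounds}
 \jy|V-U|+\jy^2|\nabla V|\le C_*|U|,\qquad
 |y|^2|\nabla\tau|\le C_*|U|^2\quad\text{for }|y|\ge2.
\end{equation}
The drag $F$ and the functions $\jy(V-U),\ \jy\tau\in L^\infty(\R^3)$ depend smoothly on $(U,\theta)$. As $U\to0$,
\begin{equation}\label{eq:expansion}
 F(U,\theta)\cdot U=\mu(\theta)M_0U\cdot U+\mu(\theta)\mu'(\theta)\int_{\R^3}\kappa|\nabla\tau_0|^2\dd y+O(|U|^6),
\end{equation}
and the integral is comparable to $|U|^4$.
\end{proposition}

The heat source is only integrable, so we measure large temperature errors linearly. Set
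\[
 \mathfrak E_\eps(t)=\|u_\eps(t)-u(t)\|_2^2
 +\int_{\T^3}\min\bigl\{|\vt_\eps-\vt|,|\vt_\eps-\vt|^2\bigr\}(t)\dd x.
\]

\begin{theorem}[Quantitative homogenization in three dimensions]\label{thm:3d}
Let $d=3$ and assume \eqref{eq:absorption}. Let $(u,\vt)\in W^{1,\infty}((0,T)\times\T^3)$ solve \eqref{eq:limit} with the drag \eqref{eq:drag3}, and suppose that $|u|^2\le\Lambda$ and $\vt\ge1$. Let $w_\eps$ be the lifting \eqref{eq:lifting}. For all small $\eps$, every weak solution with admissible data satisfies
\begin{equation}\label{eq:rate}
 \esssup_{0<t<T}\mathfrak E_\eps(t)+\int_0^T\|\nabla(u_\eps-w_\eps)\|_2^2\dd t
 \le C\bigl(\mathfrak E_\eps(0)+\eps^2\bigr).
\end{equation}
The constant and the threshold for $\eps$ do not depend on the weak solution or on its data.
\end{theorem}

The data $(w_\eps(0),\vt(0))$ are admissible and give $\mathfrak E_\eps(0)\le C\eps^4$. For them the velocity error in $L^\infty_tL^2_x$ and the temperature error in $L^\infty_tL^1_x$ are $O(\eps)$. Proposition~\ref{prop:local} provides effective solutions for smooth data.

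\begin{corollary}[Failure of the linear law]\label{cor:failure}
Let $d=3$, $f=0$, $\theta\ge1$ and $\mu'(\theta)\ne0$. Let $U\ne0$ be sufficiently small. If admissible data converge in $L^2\times L^1$ to the constants $(U,\theta)$, then the weak solutions converge on every bounded time interval. Their limit does not satisfy the momentum equation with the drag $\mu(\vt)M_0u$.
\end{corollary}

Section~\ref{sec:prelim} collects the uniform bounds. Theorem~\ref{thm:planar} is proved in Sections~\ref{sec:unfolding} and~\ref{sec:planar}, and the three-dimensional results in Sections~\ref{sec:cell} and~\ref{sec:3d}. The appendix contains the two existence statements.

\section{Preliminaries and uniform estimates}\label{sec:prelim}
The estimates of this section use only the upper and lower bounds of the coefficients. Fix a smooth nondecreasing concave function $b_1$ on $\R$ that equals $s$ for $s\le1$ and is constant for $s\ge2$. For $M\ge1$ put $b_M(s)=Mb_1(s/M)$. Define the defect in the kinetic energy balance by
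\begin{equation}\label{eq:defect}
 \cD(t)=\tfrac12\|u_\eps^0\|_2^2-\tfrac12\|u_\eps(t)\|_2^2+\int_0^t\!\!\int_{\T^d}(f\cdot u_\eps-Q_\eps).
\end{equation}
We write $\Delta_sg(t)=g(t+s)-g(t)$ for $0<t<T-s$.

\begin{lemma}\label{lem:bounds}
Every weak solution satisfies, for almost every $t$,
\begin{equation}\label{eq:heat-balance}
 0\le\int_{\T^d}\bigl(\vt_\eps(t)-\vt_\eps^0\bigr)-\int_0^t\!\!\int_{\T^d}Q_\eps\le\cD(t).
\end{equation}
If the data are bounded in $L^2\times L^1$, then, uniformly in $\eps$,
\begin{gather}
 \|u_\eps\|_{L^\infty_tL^2_x\cap L^2_tH^1_x}+\|\vt_\eps\|_{L^\infty_tL^1_x}+\|\vt_\eps^{1/4}\|_{L^2_tH^1_x}\le C,\label{eq:bounds}\\
 \|\Delta_sb_M(\vt_\eps)\|_{L^2_{t,x}}^2\le C_Ms.\label{eq:shift-temp}
\end{gather}
If moreover $d=2$, then $\cD=0$ on $[0,T]$ and
\begin{gather}
 \|u_\eps\|_{L^4_{t,x}}+\|\vt_\eps\|_{L^{3/2}_{t,x}}\le C,\qquad\|\Delta_su_\eps\|^2_{L^2_{t,x}}\le Cs,\label{eq:shift-u}\\
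 \|\fm_{b_M}-Q_\eps\|_{\rm TV}\le\int_{\T^2}(\vt_\eps^0-M)_+
   +2\int_0^T\!\!\int_{\T^2}\bigl(1-b_M'(\vt_\eps)\bigr)Q_\eps.\label{eq:TV}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:renormalized}, $\fm_b$ is a nonnegative measure. Testing with functions of time gives
\begin{equation}\label{eq:mass}
 \fm_b\bigl((0,t)\times\T^d\bigr)=\int_{\T^d}\bigl(b(\vt_\eps(t))-b(\vt_\eps^0)\bigr)\quad\text{for almost every }t.
\end{equation}
Taking $b=b_M$ and letting $M\to\infty$ proves the first inequality in \eqref{eq:heat-balance}. The second is \eqref{eq:total}. The first two bounds in \eqref{eq:bounds} follow from \eqref{eq:total}, \eqref{eq:heat-balance}, Gronwall's lemma and the identity $2\|\D v\|_2^2=\|\nabla v\|_2^2$ for solenoidal $v$. For the third, use \eqref{eq:renormalized} and \eqref{eq:mass} with $b(1)=0$ and $b'(s)=\int_s^\infty b_M'(\sigma)\sigma^{-3/2}\dd\sigma$. Then $0\le b\le4\sqrt s$, and $-b''$ increases to $s^{-3/2}$ as $M\to\infty$.

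Let $g=b_M(\vt_\eps)$. Then $\partial_tg=\Div A+\fm_{b_M}$, where $\|A\|_{L^2_{t,x}}$ and the mass of $\fm_{b_M}$ are at most $C_M$. We integrate over $(t,t+s)$ and test with spatial mollifications of $\Delta_sg(t)$. For almost every $t$ this gives
\[
 \|\Delta_sg(t)\|_2^2\le\|\nabla\Delta_sg(t)\|_2\int_t^{t+s}\|A\|_2+2M\,\fm_{b_M}\bigl([t,t+s]\times\T^d\bigr).
\]
Integration in $t$ proves \eqref{eq:shift-temp}.

Let $d=2$. The inequalities $\|v\|_4^4\le C\|v\|_{H^1}^2\|v\|_2^2$ and $\|v\|_6^6\le C\|v\|^2_{H^1}\|v\|_4^4$, applied to $u_\eps$ and $\vt_\eps^{1/4}$, give the first part of \eqref{eq:shift-u}. Hence $\partial_tu_\eps$ is bounded in $L^2(0,T;\Ve^*)$. This implies the energy equality $\cD=0$. It also implies the second part of \eqref{eq:shift-u}, because $\|\Delta_su_\eps(t)\|_2^2\le\|\Delta_su_\eps(t)\|_{H^1}\int_t^{t+s}\|\partial_tu_\eps\|_{\Ve^*}$. Finally, $\fm_{b_M}-b_M'(\vt_\eps)Q_\eps$ is nonnegative. By \eqref{eq:mass}, \eqref{eq:heat-balance} and $0\le s-b_M(s)\le(s-M)_+$, its mass is at most $\int(\vt_\eps^0-M)_++\iint(1-b_M'(\vt_\eps))Q_\eps$. This proves \eqref{eq:TV}.
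\end{proof}

\section{Logarithmic unfolding and planar correctors}\label{sec:unfolding}
In this section and the next we work under the hypotheses of Theorem~\ref{thm:planar}, and we do not relabel subsequences. Put $\Omega_T=(0,T)\times\T^2$. By Lemma~\ref{lem:bounds} and the Kolmogorov--Riesz theorem, $u_\eps$ and each $b_M(\vt_\eps)$ are precompact in $L^2(\Omega_T)$. Since $\vt_\eps$ is bounded in $L^{3/2}$, we may assume that $(u_\eps,\vt_\eps)\to(u,\vt)$ as stated in the theorem. The limit inherits the bounds of Lemma~\ref{lem:bounds}. In particular $\nabla\vt=4\vt^{3/4}\nabla\vt^{1/4}$ is integrable.

\subsection{Limit profiles}
We use a logarithmic version of the unfolding method for small holes \cite{CDGO}. In $B_j$ introduce coordinates $(\xi,n)\in(-\infty,1]\times\Sp$ by
\[
 x=x_j+r(\xi)n,\qquad r(\xi)=\frac\eps4\exp\Bigl(-\frac{1-\xi}{\eps^2}\Bigr),\qquad\text{so that}\quad r\partial_r=\eps^2\partial_\xi.
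\]
Let $S_\eps(\xi)=\bigcup_jB(x_j,r(\xi))$. For fixed $0<\xi<1$ and small $\eps$ we have $S_\eps(0)\subset\mathcal H_\eps\subset S_\eps(\xi)$, and $|S_\eps(\xi)|=\pi\eps^{-2}r(\xi)^2\to0$. For $\omega=(t,x)$ with $x\in Y_j$, set $g^\sharp(\omega,\xi,n)=g(t,x_j+r(\xi)n)$. A change of variables gives
\begin{equation}\label{eq:unfold}
 \int_0^T\!\!\int_{S_\eps(1)\setminus S_\eps(0)}g\dd x\dd t
 =\int_{\Omega_T}\int_0^1\!\!\int_{\Sp}\Bigl(\frac{r(\xi)}{\eps^2}\Bigr)^2g^\sharp\dd n\dd\xi\dd\omega.
\end{equation}
Define
\[
 U_\eps=\frac1\pi\int_{\Sp}(u_\eps^\sharp\cdot n)\,n\dd n,\qquad
 L_\eps=\frac1{2\pi}\int_{\Sp}(\vt_\eps^\sharp)^{1/4}\dd n,\qquad
 \sigma_\eps=\frac r{\eps^2}\,n\cdot(\D u_\eps)^\sharp n.
\]
Since $\Div u_\eps=0$, the divergence theorem shows that $U_\eps$ is the mean of $u_\eps$ over the disc $B(x_j,r(\xi))$. A prime on a profile denotes $\partial_\xi$. We have
\begin{equation}\label{eq:Uprime}
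 U_\eps(\omega,0)=0,\qquad U_\eps'=\frac1\pi\int_{\Sp}\sigma_\eps n\dd n.
\end{equation}

The profiles need not converge strongly in $\omega$, so we regard $\omega$ as a random point. Below, $\Ex$ denotes $T$ times the expectation. Thus $\Ex g(\omega)=\int_{\Omega_T}g$ if $\omega$ is uniformly distributed.

\begin{lemma}[Limit profiles]\label{lem:profiles}
Along a subsequence, there are a probability space $\fP$, uniformly distributed random points $\omega_\eps,\omega\in\Omega_T$, and random functions $U$ and $\Theta\ge1$ on $[0,1]$ with the following properties. All unfolded quantities are evaluated at $\omega_\eps$.
\begin{enumerate}
\item[(a)] Almost surely, $\omega_\eps\to\omega$ and $U_\eps\to U$ uniformly on $[0,1]$.
\item[(b)] On $\fP\times(0,1)\times\Sp$, $\vt_\eps^\sharp\to\Theta$ in measure and $\sigma_\eps$ converges weakly in $L^2$ to a function $\sigma$ with $U'=\frac1\pi\int_{\Sp}\sigma n\dd n$.
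\item[(c)] $U$ and $\Theta^{1/4}$ belong to $L^2(\fP;H^1(0,1))$, and $U(0)=0$, $U(1)=u(\omega)$, $\Theta(1)=\vt(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:unfold} and \eqref{eq:bounds}, the functions $\sigma_\eps$, $U_\eps'$ and $L_\eps'$ are bounded in $L^2$. The angular derivative of $(\vt_\eps^\sharp)^{1/4}$ is $O(\eps^2)$ in $L^2$, and therefore so is $(\vt_\eps^\sharp)^{1/4}-L_\eps$. The trace and Poincar\'e inequalities in each cell give
\begin{equation}\label{eq:outer}
 \|U_\eps(\cdot,1)-u_\eps\|_{L^2(\Omega_T)}+\|L_\eps(\cdot,1)-\vt_\eps^{1/4}\|_{L^2(\Omega_T)}\le C\eps.
\end{equation}
Thus $(U_\eps,L_\eps)$ is bounded in $L^2(\Omega_T;H^1(0,1))$. Under the uniform measure, the laws of the maps $\omega\mapsto(\omega,U_\eps(\omega),L_\eps(\omega))$ are therefore tight in $\overline{\Omega_T}\times C([0,1];\R^3)$. The theorems of Prokhorov and Skorokhod give copies that converge almost surely to some $(\omega,U,L)$. Each copy has the form $(\omega_\eps,U_\eps(\omega_\eps),L_\eps(\omega_\eps))$, since its law is carried by this graph. Put $\Theta=L^4$. Weak compactness and \eqref{eq:Uprime} give all assertions except the values at $\xi=1$. For these, observe that $g_\eps\to g$ in $L^2(\Omega_T)$ implies $g_\eps(\omega_\eps)\to g(\omega)$ in $L^2(\fP)$, by approximation of $g$ with continuous functions. Then use \eqref{eq:outer}.
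\end{proof}

Let $\cF_\xi$ be the completed $\sigma$-algebra generated by $\omega$ and the restrictions of $U$ and $\Theta$ to $[\xi,1]$. It contains the information at scales larger than $r(\xi)$. By (c), $\cF_1$ is generated by $\omega$. A jointly measurable random function $Z$ is called \emph{adapted} if $Z(\xi)$ is $\cF_\xi$-measurable for every $\xi$. We represent $U'$ and $\Theta'$ by limits of right difference quotients, so that they are adapted. So is the momentum flux
\[
 J=4\pi\mu(\Theta)U'\in L^2(\fP\times(0,1)).
\]

The next lemma says that the flow at a given scale does not vary faster than the diffusion time of that scale.

\begin{lemma}[Slow multipliers]\label{lem:slow}
Let $0<\xi_0<1$ and let $\phi$ be $\cF_{\xi_0}$-measurable with $|\phi|\le1$. There are functions $\phi_\eps$ on $\Omega_T$, constant in $x$ on each cell, Lipschitz and compactly supported in $t$, such that
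\[
 |\phi_\eps|\le1,\qquad|\partial_t\phi_\eps|\le r(\xi_0)^{-2},\qquad\phi_\eps(\omega_\eps)\to\phi\ \text{ in probability}.
\]
\end{lemma}
\begin{proof}
By a diagonal argument, the set of $\phi$ with this property is closed under convergence in probability. The $\sigma$-algebra $\cF_{\xi_0}$ is generated by $\omega$ and countably many variables of the forms $\int hU\dd\xi$ and $\int h\,b_M(\Theta)\dd\xi$, with $h\in C_c(\xi_0,1)$. We may therefore assume that $\phi=\Phi(\omega,I)$, where $I$ is a finite list of such variables and $\Phi$ is Lipschitz, bounded by $1$, and zero for $t$ near $0$ and $T$.

Define $I_\eps$ on $\Omega_T$ by replacing $U$ with $U_\eps$ and $b_M(\Theta)$ with the angular mean of $b_M(\vt_\eps^\sharp)$. Then $I_\eps(\omega_\eps)\to I$ in probability. By \eqref{eq:unfold}, \eqref{eq:shift-temp} and \eqref{eq:shift-u},
\[
 \|\Delta_sI_\eps\|_{L^2_{t,x}}^2\le C\eps^4r(\xi_0)^{-2}s\le C\eps^4\qquad\text{for }0<s\le2r(\xi_0)^2.
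\]
For small $\eps$ and $x\in Y_j$, let $\phi_\eps(t,x)$ be the mean of $\Phi(t',x_j,I_\eps(t',x_j))$ over $t<t'<t+2r(\xi_0)^2$. This function has the required properties.
\end{proof}

\subsection{Correctors with viscosity frozen on circles}
Write $y^\perp=(-y_2,y_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

\begin{lemma}\label{lem:corrector}
Let $h\in C^\infty(\R)$, with $h(0)=0$ and $h'$ compactly supported in $(0,1)$. Let $e_\eps:\Omega_T\to\R^2$ be uniformly bounded and constant in $x$ on each cell, and suppose that $e_\eps(\omega_\eps)\to e$ in probability. In $B_j$ set
\[
 W_\eps=\nabla^\perp\bigl(h(\xi)\,e_\eps\cdot(x-x_j)^\perp\bigr).
\]
For small $\eps$, this field is solenoidal and vanishes in the holes. It is uniformly bounded, $\nabla W_\eps$ is bounded in $L^\infty(0,T;L^2(S_\eps(1)))$, and
\[
 \int_0^T\!\!\int_{S_\eps(1)}2\mu(\vt_\eps)\D u_\eps:\D W_\eps\to\Ex\int_0^1J\cdot e\,h'\dd\xi.
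\]
\end{lemma}
\begin{proof}
We have $W_\eps=he_\eps+\eps^2h'(e_\eps\cdot n^\perp)n^\perp$. Thus $|\nabla W_\eps|\le C\eps^2/r$, and the gradient is supported in $0<\xi<1$. The bounds follow from \eqref{eq:unfold}. In polar coordinates,
\[
 n\cdot\D W_\eps\,n=\frac{\eps^2}rh'\,e_\eps\cdot n,\qquad
 2\,n^\perp\!\cdot\D W_\eps\,n=\frac{\eps^4}rh''\,e_\eps\cdot n^\perp.
\]
Both $\D u_\eps$ and $\D W_\eps$ are trace free. By \eqref{eq:unfold}, the integral therefore equals
\[
 \Ex\int_0^1\!\!\int_{\Sp}4\mu(\vt_\eps^\sharp)\,\sigma_\eps\,h'\,e_\eps\cdot n\dd n\dd\xi+O(\eps^2).
\]
The factor multiplying $\sigma_\eps$ is bounded and converges in measure. Lemma~\ref{lem:profiles}(b) gives the limit.
\end{proof}

\section{Planar homogenization}\label{sec:planar}
We first derive the momentum balance of the limit profile. It implies that no dissipation is lost in the limit, which in turn gives the heat balance. Fix functions $\gamma_\delta\in C_c^\infty(\delta,2\delta)$ with $\gamma_\delta\ge0$ and $\int\gamma_\delta=1$.

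\subsection{Momentum and dissipation}
Define $F_0\in L^2(\Omega_T)$ by requiring that $F_0(\omega)$ be the conditional expectation of $\int_0^1J\dd\xi$ given $\omega$.

\begin{proposition}[Momentum balance]\label{prop:momentum}
Every adapted $Z\in L^2(\fP;H^1(0,1;\R^2))$ with $Z(0)=0$ satisfies
\begin{equation}\label{eq:cell-momentum}
 \Ex\int_0^1J\cdot Z'\dd\xi=\Ex\bigl[F_0(\omega)\cdot Z(1)\bigr].
\end{equation}
The velocity $u$ belongs to $C_tL^2_x$ and solves the momentum equation in \eqref{eq:limit}, with datum $u_0$ and with $F_0$ in place of $F(u,\vt)$. Moreover, $u_\eps(T)\rightharpoonup u(T)$ in $L^2$.
\end{proposition}
\begin{proof}
Let $0<\xi_1<\xi_0<1$, $h\in C_c^\infty(0,\xi_1)$ and $e\in\R^2$. Let $\phi$ and $\phi_\eps$ be as in Lemma~\ref{lem:slow}. Test the momentum equation with the field $W_\eps$ of Lemma~\ref{lem:corrector} for $e_\eps=\phi_\eps e$. It is supported in $S=S_\eps(\xi_1)$. The velocity is bounded in $L^2_tL^q_x$ for every finite $q$. Hence the convective and force terms are $O(|S|^{1/4})$, and the time derivative contributes at most
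\begin{equation}\label{eq:time-term}
 C_q\,r(\xi_0)^{-2}|S|^{1-1/q}.
\end{equation}
This tends to zero once $(1-\xi_1)(1-1/q)>1-\xi_0$. We conclude that
\begin{equation}\label{eq:simple}
 \Ex\int_0^1J\cdot\zeta\,h'\dd\xi=0\qquad\text{for all }h\in C_c^\infty(0,\xi_0)
\end{equation}
and all bounded $\cF_{\xi_0}$-measurable vectors $\zeta$. By truncation, $\zeta$ may be merely square integrable.

Let $Z$ be adapted, with $Z(1)=0$ and $Z=0$ on $[0,3\delta_0]$. For $\delta<\delta_0$, apply \eqref{eq:simple} with $\zeta=Z(\xi_0)$ and $h=\gamma_\delta(\xi_0-\cdot)$, and integrate over $\xi_0\in(3\delta_0,1)$. This gives $\Ex\int J\cdot Z_\delta'=0$ for a mollification $Z_\delta$ of $Z$. Letting $\delta\to0$ gives $\Ex\int J\cdot Z'=0$. A deterministic cutoff near $0$ and Hardy's inequality extend this to adapted $Z$ with $Z(0)=Z(1)=0$. For general $Z$, we apply it to $Z-\xi Z(1)$. Since $Z(1)$ is a function of $\omega$, we obtain \eqref{eq:cell-momentum}.

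Now let $\varphi$ be a smooth solenoidal field on $[0,T]\times\T^2$. In $B_j$ write $\varphi=\nabla^\perp\psi_j$ with $\psi_j(t,x_j)=0$. Choose $h$ as in Lemma~\ref{lem:corrector} with $h=1$ on $[\xi_1,\infty)$. Put $\varphi_\eps=\nabla^\perp(h(\xi)\psi_j)$ in $B_j$ and $\varphi_\eps=\varphi$ elsewhere. This is an admissible test function. It equals $\varphi$ outside $S$, and it is uniformly bounded together with its time derivative. Taylor's formula shows that $\nabla\varphi_\eps=\nabla W_\eps+O(1)$ in $S$, where $e_\eps=\varphi(t,x_j)$. By Lemma~\ref{lem:corrector} and \eqref{eq:cell-momentum} with $Z=h\varphi(\omega)$,
\[
 \int_{\Omega_T}2\mu(\vt_\eps)\D u_\eps:\D\varphi_\eps\to\int_{\Omega_T}\bigl(2\mu(\vt)\D u:\D\varphi+F_0\cdot\varphi\bigr).
\]
The other terms converge to those of $\varphi$, because the contribution of $S$ is $O(|S|^{1/4})$. Thus $u$ solves the stated equation, with initial value $u_0$ and with any weak limit point of $u_\eps(T)$ as final value. Since $u\in L^4(\Omega_T)$, its time derivative is square integrable with values in the dual of the solenoidal $H^1$ fields. Hence $u\in C_tL^2_x$.
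\end{proof}

The last observation also gives the energy equality for $u$. We compare it with the microscopic one.

\begin{lemma}[Convergence of the dissipation]\label{lem:dissipation}
Let $g_\eps$ be uniformly bounded functions on $\Omega_T$. Suppose that $g_\eps\to g_0$ in measure on $\Omega_T$, and that $g_\eps^\sharp\to g_1$ in measure on $\fP\times(0,1)\times\Sp$, where $g_1$ does not depend on $n$. Then
\begin{equation}\label{eq:dissipation}
 \int_{\Omega_T}g_\eps Q_\eps\to\int_{\Omega_T}2g_0\,\mu(\vt)|\D u|^2+\Ex\int_0^1g_1\,J\cdot U'\dd\xi.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $g_\eps\ge0$, and fix $\xi_1\in(0,1)$. By weak lower semicontinuity, the lower limit of the integral outside $S_\eps(\xi_1)$ is at least the first term on the right. Inside, we use $Q_\eps\ge4\mu(\vt_\eps)(n\cdot\D u_\eps n)^2$. By \eqref{eq:unfold}, Lemma~\ref{lem:profiles} and Bessel's inequality, the lower limit of this part is at least
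\[
 \Ex\int_0^{\xi_1}4g_1\mu(\Theta)\int_{\Sp}\sigma^2\dd n\dd\xi\ge\Ex\int_0^{\xi_1}4\pi g_1\mu(\Theta)|U'|^2\dd\xi.
\]
Letting $\xi_1\to1$ proves the lower bound in \eqref{eq:dissipation}.

The two energy equalities and the weak convergence of $u_\eps(T)$ give
\[
 \limsup_{\eps\to0}\int_{\Omega_T}Q_\eps\le\tfrac12\|u_0\|_2^2-\tfrac12\|u(T)\|_2^2+\int_{\Omega_T}f\cdot u
 =\int_{\Omega_T}\bigl(2\mu(\vt)|\D u|^2+F_0\cdot u\bigr).
\]
By \eqref{eq:cell-momentum} with $Z=U$, we have $\int_{\Omega_T}F_0\cdot u=\Ex\int J\cdot U'$. Thus \eqref{eq:dissipation} holds for constant weights. The general case follows from the lower bound applied to $C+g_\eps$ and $C-g_\eps$.
\end{proof}

\subsection{The heat balance and the drag law}
Apply Lemma~\ref{lem:dissipation} to $g_\eps=1-b_M'(\vt_\eps)$. Since $\vt$ and $\Theta$ are finite almost everywhere, dominated convergence and \eqref{eq:TV} give
\begin{equation}\label{eq:nuM}
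 \nu_M:=\limsup_{\eps\to0}\|\fm_{b_M}-Q_\eps\|_{\rm TV}\to0\qquad\text{as }M\to\infty.
\end{equation}
We may therefore work with the bounded functions $b_M(\vt_\eps)$.

\begin{proposition}[Two conservation laws]\label{prop:conservation}
Almost surely, for almost every $\xi\in(0,1)$,
\begin{equation}\label{eq:conservation}
 U'\cdot U^\perp=0,\qquad2\pi\kappa_f\Theta'+J\cdot U=0.
\end{equation}
\end{proposition}
\begin{proof}
The function $A(\xi)=\int_\xi^1\sgn(J\cdot U^\perp)\dd\xi'$ is adapted and Lipschitz, with $A(1)=0$. Take $Z=AU^\perp$ in \eqref{eq:cell-momentum}. Since $J$ is parallel to $U'$, we have $J\cdot Z'=-|J\cdot U^\perp|$. This proves the first identity.

Let $\xi_1<\xi_0$, $\phi$ and $\phi_\eps$ be as in the proof of Proposition~\ref{prop:momentum}. Let $h$ be smooth, with $0\le h\le1$, $h(\xi_1)=0$ and $h'$ compactly supported in $(0,\xi_1)$. Integrate $\psi_\eps=\phi_\eps h(\xi)$, extended by zero, against $\fm_{b_M}$. The time derivative and the convective term tend to zero, by \eqref{eq:time-term} and the estimate preceding it. For small $\eps$, the gradient of $\psi_\eps$ is supported in the fluid. By \eqref{eq:unfold} and an integration by parts in $\xi$, the diffusion term equals
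\[
 -\kappa_f\,\Ex\int_0^1\!\!\int_{\Sp}\phi_\eps\,b_M(\vt_\eps^\sharp)\,h''\dd n\dd\xi
 \to2\pi\kappa_f\,\Ex\int_0^1\phi\,b_M'(\Theta)\Theta'h'\dd\xi.
\]
On the other hand, Lemma~\ref{lem:dissipation} and \eqref{eq:cell-momentum} with the adapted function $Z=\phi hU$ give
\[
 \int_{\Omega_T}\psi_\eps Q_\eps\to\Ex\int_0^1\phi h\,J\cdot U'\dd\xi=-\Ex\int_0^1\phi h'\,J\cdot U\dd\xi.
\]
The function $G_M=2\pi\kappa_fb_M'(\Theta)\Theta'+J\cdot U$ is adapted and belongs to $L^1(\fP\times(0,1))$. By \eqref{eq:nuM}, we have shown that
\[
 \Bigl|\Ex\int_0^1\phi\,G_Mh'\dd\xi\Bigr|\le\nu_M.
\]
Choose $\phi=\sgn G_M(\xi_0)$ and $h'=-\gamma_\delta(\xi_0-\cdot)$, and integrate over $\xi_0\in(3\delta,1)$. Since $\gamma_\delta*G_M\to G_M$ in $L^1$ as $\delta\to0$, we obtain $\Ex\int_0^1|G_M|\le\nu_M$. Fatou's lemma as $M\to\infty$ proves the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
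Fix a point of $\fP$ at which \eqref{eq:conservation} and Lemma~\ref{lem:profiles}(c) hold. The second identity says that $\cK(\Theta)+|U|^2$ is constant on $[0,1]$. Evaluating at $\xi=1$, we find
\[
 \mu(\Theta)=m(|U|),\qquad m(\varrho)=\mu\Bigl(\cK^{-1}\bigl(\cK(\vt(\omega))+|u(\omega)|^2-\varrho^2\bigr)\Bigr).
\]
Define $\Psi(X)=X\int_0^1m(s|X|)\dd s$ for $X\in\R^2$. Since $m$ is continuous, $\Psi$ is of class $C^1$. Its derivative at $X$ maps $X'$ to $m(|X|)X'$ whenever $X'\cdot X^\perp=0$, also at $X=0$. The first identity in \eqref{eq:conservation} therefore gives $J=4\pi(\Psi(U))'$. Hence
\[
 \int_0^1J\dd\xi=4\pi\Psi(u(\omega))=F(u(\omega),\vt(\omega)),
\]
with $F$ as in \eqref{eq:drag2}. Thus $F_0=F(u,\vt)$, and Proposition~\ref{prop:momentum} gives the momentum equation.

Let $\psi$ be continuous on $\overline{\Omega_T}$. Lemma~\ref{lem:dissipation} with $g_\eps=\psi$ and \eqref{eq:cell-momentum} with $Z=\psi(\omega)U$ prove the convergence of $Q_\eps$. Finally, integrate $\psi\in C_c^\infty([0,T)\times\T^2)$ against $\fm_{b_M}$ and let $\eps\to0$. Here $\kappa_\eps\to\kappa_f$ boundedly in measure and $\nabla b_M(\vt_\eps)\rightharpoonup\nabla b_M(\vt)$ in $L^2$. It follows that $b_M(\vt)$ satisfies the weak form of the heat equation in \eqref{eq:limit}, with the same right-hand side and with datum $b_M(\vt_0)$, up to an error $\nu_M\|\psi\|_\infty$. Since $\vt u$ and $\nabla\vt$ are integrable, we may let $M\to\infty$.
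\end{proof}

\section{The heated cell problem and the frozen lifting}\label{sec:cell}
From now on $d=3$ and $a=a_\eps=\eps^3$. We solve \eqref{eq:cell} and then insert its solution at every hole.

\subsection{The cell problem}
Let $A_i=\{y:2^i\le\jy<2^{i+1}\}$ for $i\ge0$, and put
\[
 \|g\|_\circ=\|\jy g\|_\infty,\qquad\|G\|_*=\sup_i2^{5i/4}\|G\|_{L^4(A_i)}.
\]
The second norm expresses decay like $|y|^{-2}$ and controls the $L^2$ norm. We need two linear estimates.

First, let $V$ solve the exterior Stokes problem with unit viscosity, force $\Div G$ and far field $U$, with $V=0$ in $T_0$. Then
\begin{equation}\label{eq:linear-stokes}
 \|V-U\|_\circ+\|\nabla V\|_*\le C_*\bigl(|U|+\|G\|_*\bigr).
\end{equation}
Indeed, the whole-space solution is bounded by $C\int|y-y'|^{-2}|G(y')|\dd y'\le C\jy^{-1}\|G\|_*$. Its gradient is controlled by the interior $W^{1,4}$ estimate on balls of radius $\jy/2$. The remainder is a finite-energy solution of the homogeneous exterior problem. It satisfies the local $W^{1,4}$ estimate up to $\partial T_0$, and it decays like $|y|^{-1}$, with gradient $O(|y|^{-2})$; see \cite[Chapters IV and V]{Galdi}. If Schauder estimates replace the $W^{1,4}$ estimates, the same proof gives \eqref{eq:linear-stokes} with $\|G\|_*$ replaced on both sides by
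\begin{equation}\label{eq:holder}
 \sup_{y\notin T_0}\jy^2\bigl(|G(y)|+\jy^\beta[G]_{\beta,y}\bigr),\qquad0<\beta<1.
\end{equation}
Here $[\,\cdot\,]_{\beta,y}$ is the H\"older seminorm on $B(y,\jy/4)\setminus T_0$.

Second, the fundamental solution of $-\Div(\kappa\nabla\cdot)$ is bounded above and below by positive multiples of $|y-y'|^{-1}$, with constants that depend only on the bounds of $\kappa$ \cite{LSW}. Hence the solution $\tau\in\dot H^1$ of $-\Div(\kappa\nabla\tau)=g$ satisfies
\begin{equation}\label{eq:linear-heat}
 \|\tau\|_\circ\le C_*\sup_i2^{5i/2}\|g\|_{L^2(A_i)},\qquad
 \jy\tau\ge C_*^{-1}\int_{B(0,2)}g\quad\text{if }g\ge0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
We have $\int_{B(0,2)}|\D V_0|^2\ge C_*^{-1}|U|^2$. Otherwise, for some $U\ne0$, the field $V_0$ would be rigid in $B(0,2)$. It would vanish there, and then everywhere by analyticity.

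Let $m$ be a measurable viscosity with $\|m-\mu(\theta)\|_\infty<\delta_0$, where $\delta_0$ is a small structural constant. By \eqref{eq:linear-stokes}, the Stokes flow $V[m,U]$ with this viscosity is given by a Neumann series, and
\begin{equation}\label{eq:neumann}
 \|V-V_0\|_\circ+\|\nabla(V-V_0)\|_*\le C_*\|m-\mu(\theta)\|_\infty|U|.
\end{equation}
It is linear in $U$ and analytic in $m\in L^\infty$. Let $\mathcal T[m,U]$ be the temperature generated by the source $2m|\D V|^2$. By \eqref{eq:linear-heat} and the lower bound above, it satisfies \eqref{eq:tau-bounds} with a structural $C_1$. Its derivative in $m$, from $L^\infty$ to the norm $\|\cdot\|_\circ$, is at most $C_*|U|^2$.

For $U=0$ the solution is zero. Let $0<|U|^2\le\Lambda$ and let $\tau$ satisfy \eqref{eq:tau-bounds}. Then $\min\{\theta+\tau,\Lambda\}\ge|U|^2/(C_1\jy)$, and \eqref{eq:absorption} gives
\begin{equation}\label{eq:mu-difference}
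 |\mu(\theta+\tau(y))-\mu(\theta+s)|\le C_1c_0\frac{\jy}{|U|^2}|\tau(y)-s|\qquad(s\ge0).
\end{equation}
The choice $s=0$ shows that $\|\mu(\theta+\tau)-\mu(\theta)\|_\infty\le C_1^2c_0<\delta_0$ if $c_0$ is small. By \eqref{eq:mu-difference} again, $\tau\mapsto\mathcal T[\mu(\theta+\tau),U]$ maps the closed set \eqref{eq:tau-bounds} to itself with Lipschitz constant $C_*c_0\le1/2$. This proves existence and uniqueness.

The same map is smooth in $(\tau,U,\theta)$. At the fixed point its derivative in $\tau$ has norm at most $1/2$, also when $U=0$. The implicit function theorem gives a smooth local branch. This branch satisfies \eqref{eq:tau-bounds}, because it consists of values of $\mathcal T$. It therefore coincides with our solution, which proves smooth dependence.

The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} gives $[\tau]_{\beta,y}\le C_*|U|^2\jy^{-1-\beta}$ for a structural $\beta>0$. By \eqref{eq:mu-difference}, $\jy^\beta[\mu(\theta+\tau)]_{\beta,y}\le C_*c_0$. For small $c_0$, the Neumann series thus converges in the norm \eqref{eq:holder} as well. This proves the first bound in \eqref{eq:cell-bounds}. The second follows from the interior gradient estimate for Poisson's equation.

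Finally, take $e=U$ and $\phi=V_0$ in \eqref{eq:drag3}. Since $\int\D V_0:\D(V-V_0)=0$,
\[
 F(U,\theta)\cdot U=\mu(\theta)M_0U\cdot U+\int_{\R^3}2\bigl(\mu(\theta+\tau)-\mu(\theta)\bigr)\D V:\D V_0.
\]
By \eqref{eq:neumann} and \eqref{eq:linear-heat}, $\|\nabla(V-V_0)\|_*=O(|U|^3)$ and $\|\tau-\mu(\theta)\tau_0\|_\circ=O(|U|^4)$. Since $\int2\tau_0|\D V_0|^2=\int\kappa|\nabla\tau_0|^2$, we obtain \eqref{eq:expansion}. This integral is continuous and homogeneous of degree four in $U$, and it is positive for $U\ne0$.
\end{proof}

\subsection{Comparison fields and residuals}
Let $(u,\vt)$ be as in Theorem~\ref{thm:3d}. Constants $C$ may now depend on this solution, on $T$ and on the coefficients. Put $u_j=u(t,x_j)$, $\vt_j=\vt(t,x_j)$ and $F_j=F(u_j,\vt_j)$. Let $v_j$ and $\tau_j$ be the functions $V-U$ and $\tau$ for the parameters $(u_j,\vt_j)$, evaluated at $(x-x_j)/a$.

In $Y_j$ set $\rho(x)=a+|x-x_j|$, and write $\bar\psi_j$ for the mean of a function $\psi$ over $Y_j$. Direct integration and the Hardy--Poincar\'e inequality in a cube give
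\begin{equation}\label{eq:hardy}
 \Bigl\|\frac a\rho\Bigr\|_{L^2(\T^3)}\le C_*\eps^2,\qquad
 \int_{Y_j}\frac{a^2}{\rho^4}\le C_*\eps^3,\qquad
 \int_{Y_j}\frac{|\psi-\bar\psi_j|^2}{\rho^2}\le C_*\int_{Y_j}|\nabla\psi|^2.
\end{equation}
Fix $\zeta\in C_c^\infty(B(0,1/2);[0,1])$ with $\zeta=1$ in $B(0,1/4)$, and let $\zeta_j(x)=\zeta((x-x_j)/\eps)$. For a solenoidal Lipschitz field $v$ and $y=x-x_j$, define
\[
 \mathcal C_{j,\ell}v=\curl\Bigl(\zeta(y/\ell)\int_0^1s\,v(x_j+sy)\times y\dd s\Bigr).
\]
The integral is a vector potential of $v$. Thus $\mathcal C_{j,\ell}v$ is solenoidal and Lipschitz, equals $v$ for $|y|<\ell/4$ and vanishes for $|y|>\ell/2$. The comparison fields are
\begin{equation}\label{eq:lifting}
 w_\eps=u+\sum_j\bigl(\mathcal C_{j,\eps}v_j-\mathcal C_{j,4a}(u-u_j)\bigr),\qquad
 \Theta_\eps=\vt+\sum_j\zeta_j\tau_j.
\end{equation}
Since $v_j=-u_j$ in the $j$th hole, $w_\eps(t)\in\Ve$. Also $\Theta_\eps\ge1$. The frozen viscosity and its heat source are
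\[
 m_\eps=\mu(\Theta_\eps),\qquad\widetilde Q_\eps=2m_\eps|\D w_\eps|^2.
\]

By \eqref{eq:cell-bounds}, the potential of $v_j$ is $O(a)$ and its gradient is $O(a/|y|)$. The field $\mathcal C_{j,4a}(u-u_j)$ is supported in $B(x_j,2a)$ and has bounded first derivatives in $(t,x)$. Using Proposition~\ref{prop:cell} for the time derivatives and $a/\eps^2=\eps$, we obtain in $Y_j$
\begin{gather}
 |w_\eps-u|+|\partial_t(w_\eps-u)|+|\Theta_\eps-\vt|+|\partial_t(\Theta_\eps-\vt)|\le C\frac a\rho,\label{eq:lift-small}\\
 \D w_\eps=\D u+\mathbf1_{B_j}\D v_j+O\Bigl(\eps+\frac a\rho\Bigr),\qquad|\D v_j|\le C_*|u_j|\frac a{\rho^2}.\label{eq:lift-gradient}
\end{gather}

\begin{lemma}[Residuals]\label{lem:residual}
For $\phi\in\Ve$ and $\psi\in H^1(\T^3)$, let
\begin{align*}
 \cR_1(\phi)&=\int_{\T^3}(\partial_tw_\eps+w_\eps\cdot\nabla w_\eps-f)\cdot\phi+2m_\eps\D w_\eps:\D\phi,\\
 \cR_2(\psi)&=\int_{\T^3}(\partial_t\Theta_\eps+w_\eps\cdot\nabla\Theta_\eps-\widetilde Q_\eps)\psi+\kappa_\eps\nabla\Theta_\eps\cdot\nabla\psi.
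\end{align*}
For almost every $t$, we have $|\cR_1(\phi)|\le C\eps\|\phi\|_{H^1}$ and $|\cR_2(\psi)|\le C\eps\|\psi\|_{H^1}$.
\end{lemma}
\begin{proof}
We subtract the weak forms of \eqref{eq:limit} and write the convective terms in divergence form. By \eqref{eq:lift-small} and \eqref{eq:hardy}, these terms and the time derivatives contribute $O(\eps^2)$ in $H^{-1}$. Also $\|(\kappa_\eps-\kappa_f)\nabla\vt\|_2\le C\eps^3$.

Put $\Sigma_j=2\mu(\vt_j+\tau_j)\D v_j$ and $q_j=\Sigma_j:\D v_j$. In $Y_j$ we have $|\vt-\vt_j|\le C\rho$ and $\eps\le Ca/\rho^2$. Hence \eqref{eq:lift-small} and \eqref{eq:lift-gradient} give
\begin{align*}
 2m_\eps\D w_\eps&=2\mu(\vt)\D u+\mathbf1_{B_j}\Sigma_j+O(\eps+a/\rho),\\
 \widetilde Q_\eps&=2\mu(\vt)|\D u|^2+\mathbf1_{B_j}q_j+O(a/\rho^2).
\end{align*}
The first error is $O(\eps)$ in $L^2$. For the second, \eqref{eq:hardy} gives
\[
 \int_{\T^3}\frac a{\rho^2}|\psi|\le\Bigl\|\frac a\rho\Bigr\|_2\Bigl\|\frac\psi\rho\Bigr\|_2
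 \le C\eps^2\bigl(\|\nabla\psi\|_2+\eps^{-1}\|\psi\|_2\bigr).
\]
In $Y_j$, the functions $F(u,\vt)$ and $u$ differ from $F_j$ and $u_j$ by $O(\eps)$. Since there are $\eps^{-3}$ cells, it remains to prove
\begin{align}
 \Bigl|\int_{B_j}\Sigma_j:\D\phi-\int_{Y_j}F_j\cdot\phi\Bigr|&\le C\eps^{5/2}\|\nabla\phi\|_{L^2(Y_j)},\label{eq:cell-res1}\\
 \Bigl|\int_{Y_j}\kappa_\eps\nabla(\zeta_j\tau_j)\cdot\nabla\psi-\int_{B_j}q_j\psi+\int_{Y_j}F_j\cdot u_j\,\psi\Bigr|&\le C\eps^{5/2}\|\psi\|_{H^1(Y_j)}.\label{eq:cell-res2}
\end{align}
Outside $B_j$, Proposition~\ref{prop:cell} gives
\begin{equation}\label{eq:tails}
 |\Sigma_j|+|\nabla\tau_j|+\eps^{-1}\tau_j\le C\eps,\qquad q_j\le Ca^2|x-x_j|^{-4}\le C\eps^2.
\end{equation}

Correct the divergence of $\bar\phi_j+\zeta_j(\phi-\bar\phi_j)$ with the Bogovski\u\i{} operator of the annulus $B(x_j,\eps/2)\setminus B_j$ \cite[Section III.3]{Galdi}. This gives a solenoidal field $\hat\phi$ on $\R^3$ that equals $\phi$ in $B_j$ and $\bar\phi_j$ outside $B(x_j,\eps/2)$. By scaling and Poincar\'e's inequality, $\|\nabla\hat\phi\|_2\le C\|\nabla\phi\|_{L^2(Y_j)}$. Definition \eqref{eq:drag3} gives
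\[
 \int_{\R^3}\Sigma_j:\D\hat\phi=aF_j\cdot\bar\phi_j=\int_{Y_j}F_j\cdot\phi.
\]
Together with \eqref{eq:tails}, this proves \eqref{eq:cell-res1}.

Next, test the equation for $\tau_j$ with $\zeta_j(\psi-\bar\psi_j)$. By \eqref{eq:tails} and Poincar\'e's inequality,
\[
 \int_{Y_j}\kappa_\eps\nabla(\zeta_j\tau_j)\cdot\nabla\psi=\int_{B_j}q_j(\psi-\bar\psi_j)+O\bigl(\eps^{5/2}\|\nabla\psi\|_{L^2(Y_j)}\bigr).
\]
The choice $\phi=V$ in \eqref{eq:drag3} shows that $\int_{\R^3}q_j=aF_j\cdot u_j$. Hence $\int_{B_j}q_j=\eps^3(F_j\cdot u_j+O(\eps^2))$, and \eqref{eq:cell-res2} follows.
\end{proof}

\section{Quantitative homogenization in three dimensions}\label{sec:3d}
We compare a weak solution with $(w_\eps,\Theta_\eps)$. The temperature error is truncated, as in the theory of parabolic equations with $L^1$ data \cite{BG}. The truncation level follows the local size of the heating. Put $\lambda=\min\{1,\Lambda\}$ and
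\[
 K=\frac{\lambda+|u|^2}{c_0},\qquad e=u_\eps-w_\eps,\qquad z=\vt_\eps-\Theta_\eps,\qquad\mu_\eps=\mu(\vt_\eps).
\]
The function $K$ is Lipschitz and bounded away from zero. Let $G(s)=s^2/2$ for $|s|\le1$ and $G(s)=|s|-1/2$ otherwise. Define
\[
 \eta=G'(z/K)\in[-1,1],\qquad\mathcal E(t)=\frac12\int_{\T^3}\bigl(|e|^2+KG(z/K)\bigr)(t)\dd x.
\]
Then $\eta\in L^2_tH^1_x$ and $\|\eta\|_2^2\le C\mathcal E$. In this section, $\iint$ denotes the integral over $(0,t)\times\T^3$.

\subsection{The relative-energy inequalities}
\begin{lemma}\label{lem:relative}
For almost every $t\in(0,T)$,
\begin{equation}\label{eq:kinetic}
\begin{aligned}
 \Bigl[\tfrac12\|e\|_2^2\Bigr]_0^t+\cD(t)+\iint2\mu_\eps|\D e|^2
 ={}&-\iint2(\mu_\eps-m_\eps)\D w_\eps:\D e\\
 &+\iint(e\cdot\nabla e)\cdot w_\eps-\int_0^t\cR_1(e)
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:thermal}
\begin{aligned}
 \Bigl[\int_{\T^3}KG(z/K)\Bigr]_0^t+\iint\kappa_\eps K|\nabla\eta|^2
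 \le{}&\cD(t)+\iint\eta\,(Q_\eps-\widetilde Q_\eps)\\
 &+\iint(\Theta_\eps\,e\cdot\nabla\eta-R_K)-\int_0^t\cR_2(\eta),
\end{aligned}
\end{equation}
where $R_K=\kappa_\eps\eta\nabla K\cdot\nabla\eta+\frac12\eta^2(\partial_tK+u_\eps\cdot\nabla K)$.
\end{lemma}
\begin{proof}
For fixed $\eps$, the field $w_\eps$ is Lipschitz in $(t,x)$ and takes values in $\Ve$. It is therefore admissible in the momentum equation. We combine the resulting identity with \eqref{eq:defect}, add $[\frac12\|w_\eps\|_2^2]_0^t$, and use $\int(u_\eps\cdot\nabla w_\eps)\cdot w_\eps=0$. This gives
\[
 \Bigl[\tfrac12\|e\|_2^2\Bigr]_0^t+\cD(t)=\iint(f-\partial_tw_\eps-u_\eps\cdot\nabla w_\eps)\cdot e-2\mu_\eps\D u_\eps:\D e.
\]
Inserting $\cR_1(e)$ and integrating $(e\cdot\nabla w_\eps)\cdot e$ by parts proves \eqref{eq:kinetic}.

Let $H(s)=s-G(s)$. This function is nondecreasing, and it is constant for $s\ge1$. Moreover, $H'(z/K)=1-\eta$ and $\partial_K(KH(z/K))=\eta^2/2$. Take $M\ge\sup(\Theta_\eps+K)$ and put $g=b_M(\vt_\eps)$. Replacing $z$ by $g-\Theta_\eps$ changes neither $H(z/K)$ nor $\eta$. On the set $\{\eta<1\}$ we have $g=\vt_\eps$ and $b_M'(\vt_\eps)=1$. By \eqref{eq:renormalized},
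\[
 \partial_tg\ge\Div(\kappa_\eps\nabla g)-u_\eps\cdot\nabla g+b_M'(\vt_\eps)Q_\eps.
\]
Mollify this inequality in time, denote the mollification of $g$ by $g_\delta$, and test with the nonnegative function $H'((g_\delta-\Theta_\eps)/K)$. As $\delta\to0$, these test functions stay bounded and converge to $1-\eta$ in $L^2_{\rm loc}(0,T;H^1)$. We may thus pass to the limit between almost any two positive times. The earlier time can then be sent to zero by Definition~\ref{def:weak}(ii). Using $\int u_\eps\cdot\nabla(KH(z/K))=0$, we obtain
\[
\begin{aligned}
 \Bigl[\int_{\T^3}KH(z/K)\Bigr]_0^t\ge{}&\iint(1-\eta)(Q_\eps-\partial_t\Theta_\eps-u_\eps\cdot\nabla\Theta_\eps)\\
 &+\iint\kappa_\eps\nabla g\cdot\nabla\eta+\tfrac12\eta^2(\partial_tK+u_\eps\cdot\nabla K).
\end{aligned}
\]
On $\{|\eta|<1\}$ we have $g=\Theta_\eps+K\eta$, and $\nabla\eta=0$ almost everywhere else. Hence the right-hand side equals
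\[
 \iint\Bigl((1-\eta)(Q_\eps-\widetilde Q_\eps-e\cdot\nabla\Theta_\eps)+\kappa_\eps K|\nabla\eta|^2+R_K\Bigr)-\int_0^t\cR_2(1-\eta).
\]
On the other hand, \eqref{eq:heat-balance} gives
\[
 \Bigl[\int_{\T^3}z\Bigr]_0^t\le\cD(t)+\iint(Q_\eps-\widetilde Q_\eps)-\int_0^t\cR_2(1).
\]
We subtract the two inequalities and integrate $(1-\eta)\,e\cdot\nabla\Theta_\eps$ by parts. Since $z-KH(z/K)=KG(z/K)$, this proves \eqref{eq:thermal}.
\end{proof}

The terms containing $\D w_\eps$ are singular at the holes and cannot be treated by Gronwall's lemma. The thermal dissipation controls them.

\begin{lemma}[The viscosity discrepancy]\label{lem:absorption}
Let $\Xi=(|\eta|+|\mu_\eps-m_\eps|)|\D w_\eps|$. For small $\eps$ and almost every $t$,
\[
 \int_{\T^3}\Xi^2\le C_*c_0\int_{\T^3}K|\nabla\eta|^2+C\|\eta\|_2^2,
\]
where $C_*$ does not depend on $c_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:absorption},
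\begin{equation}\label{eq:discrepancy}
 |\mu_\eps-m_\eps|\le\min\Bigl\{\mu^*,\frac{c_0|z|}{\min\{\Theta_\eps,\Lambda\}}\Bigr\}.
\end{equation}
In particular $|\mu_\eps-m_\eps|\le C|\eta|$ everywhere. For small $\eps$, the quantities $c_0K$ and $\lambda+|u_j|^2$ agree in $Y_j$ up to a factor $2$. In $B_j$, the lower bound in \eqref{eq:tau-bounds} therefore gives
\[
 \min\{\Theta_\eps,\Lambda\}\ge\max\Bigl\{\lambda,\frac{|u_j|^2a}{C_1\rho}\Bigr\}\ge\frac{c_0Ka}{4C_1\rho}.
\]
Since $\rho\ge a$, \eqref{eq:discrepancy} implies $|\mu_\eps-m_\eps|\le C_*|\eta|\rho/a$ in $B_j$. With \eqref{eq:lift-gradient}, we obtain
\[
 \Xi\le C|\eta|+|\eta|\min\Bigl\{C_*\frac{|u_j|}\rho,\,C\frac a{\rho^2}\Bigr\}\quad\text{in }Y_j.
\]
In the last term, write $\eta=(\eta-\bar\eta_j)+\bar\eta_j$. Use the first weight for the first part and the second weight for the mean. By \eqref{eq:hardy},
\[
 \int_{Y_j}\Xi^2\le C_*|u_j|^2\int_{Y_j}|\nabla\eta|^2+C\int_{Y_j}\eta^2.
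\]
Since $|u_j|^2\le2c_0K$ in $Y_j$, summation over the cells proves the lemma.
\end{proof}

\subsection{Stability and the convergence rate}
\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Add one half of \eqref{eq:thermal} to \eqref{eq:kinetic}. The term $\frac12\cD(t)\ge0$ remains on the left and can be dropped. We have
\[
 \tfrac12(Q_\eps-\widetilde Q_\eps)=\mu_\eps|\D e|^2+2\mu_\eps\D w_\eps:\D e+(\mu_\eps-m_\eps)|\D w_\eps|^2.
\]
Since $|\eta|\le1$, the viscous terms satisfy
\begin{align*}
 &-2\mu_\eps|\D e|^2-2(\mu_\eps-m_\eps)\D w_\eps:\D e+\tfrac12\eta\,(Q_\eps-\widetilde Q_\eps)\\
 &\qquad\le-\mu_*|\D e|^2+C_*\Xi|\D e|+\Xi^2\le-\frac{\mu_*}2|\D e|^2+C_*\Xi^2.
\end{align*}
By Lemma~\ref{lem:absorption}, the spatial integral of $C_*\Xi^2$ is at most $\frac{\kappa_*}4\int K|\nabla\eta|^2+C\mathcal E$ if the structural constant $c_0$ is small. This is the last restriction on $c_0$.

The functions $w_\eps$, $\Theta_\eps$, $\nabla K$ and $\partial_tK$ are bounded, and $\eta^2|u_\eps|\le C\eta^2+|\eta||e|$. By Lemma~\ref{lem:residual}, the remaining terms are therefore bounded at each time by
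\[
 C\bigl(\eps+\|e\|_2+\|\eta\|_2\bigr)\bigl(\|e\|_{H^1}+\|\eta\|_{H^1}\bigr).
\]
Young's inequality and $2\|\D e\|_2^2=\|\nabla e\|_2^2$ give, for some $c>0$,
\[
 \mathcal E(t)+c\int_0^t\bigl(\|\nabla e\|_2^2+\|\nabla\eta\|_2^2\bigr)\le\mathcal E(0)+C\eps^2+C\int_0^t\mathcal E.
\]
Finally, $KG(z/K)$ is comparable to $\min\{|z|,z^2\}$, and $\|w_\eps-u\|_2+\|\Theta_\eps-\vt\|_2\le C\eps^2$ by \eqref{eq:lift-small} and \eqref{eq:hardy}. Thus $\mathcal E+\eps^4$ and $\mathfrak E_\eps+\eps^4$ are comparable. Gronwall's lemma proves \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:failure}]
For small $U$, condition \eqref{eq:absorption} holds with $\Lambda=2|U|^2$. Consider the ordinary differential equations $\dot u=-F(u,\vt)$ and $\dot\vt=F(u,\vt)\cdot u$ with data $(U,\theta)$. Since $F(u,\vt)\cdot u\ge0$, the speed does not increase and the temperature does not decrease, while $\frac12|u|^2+\vt$ is constant. The solution is therefore global, and it solves \eqref{eq:limit}. By Theorem~\ref{thm:3d} it is the limit of the weak solutions. By \eqref{eq:expansion}, $\dot u(0)\cdot U\ne-\mu(\theta)M_0U\cdot U$.
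\end{proof}

\appendix
\section{Existence of microscopic and effective solutions}
Both constructions are standard. We include them to show that the solutions considered in the theorems exist.

\begin{proposition}[Microscopic existence]\label{prop:existence}
Assume \eqref{eq:coefficients} and fix a small $\eps$. For all admissible data there is a weak solution in the sense of Definition~\ref{def:weak}.
\end{proposition}
\begin{proof}
We omit the index $\eps$. Let $X_n$ be spanned by the first $n$ Stokes eigenfunctions of the fluid domain. Their extensions by zero are Lipschitz. Given $\tilde\vt\in L^2_{t,x}$, solve the Galerkin momentum equation in $X_n$ with viscosity $\mu(\tilde\vt)$ and projected datum. The energy identity bounds the solution $u_n$ in $L^\infty_tW^{1,\infty}_x$, independently of $\tilde\vt$. Then solve the linear heat equation with drift $u_n$, source $2\mu(\tilde\vt)|\D u_n|^2$ and datum $\min\{\vt^0,n\}$. This defines a continuous map of $L^2_{t,x}$ into a bounded subset of $L^2_tH^1_x\cap H^1_tH^{-1}_x$. Schauder's theorem gives a fixed point $\vt_n$. The maximum principle gives $\vt_n\ge1$, and \eqref{eq:renormalized} and \eqref{eq:total} hold as equalities.

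The proof of \eqref{eq:bounds} and \eqref{eq:shift-temp} applies uniformly in $n$, and $\partial_tu_n$ is bounded in $L^{4/3}(0,T;\Ve^*)$. Along a subsequence, $u_n\to u$ in $L^2_{t,x}$, in $C_{\rm weak}([0,T];L^2)$ and weakly in $L^2_tH^1_x$. Also $\vt_n\to\vt$ almost everywhere, and each $b_M(\vt_n)$ converges weakly in $L^2_tH^1_x$. The momentum equation passes to the limit. Weak lower semicontinuity gives \eqref{eq:renormalized}, and Fatou's lemma gives \eqref{eq:total}.

It remains to recover the initial temperature. For $b\in\mathcal B$ and smooth $\psi\ge0$, the approximate equations give in the limit
\[
 \int b(\vt(t))\psi\ge\int b(\vt^0)\psi-C_{b,\psi}\sqrt t\quad\text{for almost every }t.
\]
Take $b(s)=b_M(\sqrt s)$. Let $t\to0$, then $M\to\infty$, and then $\psi\to\sqrt{\vt^0}$ in $L^2$. We find $\operatorname{ess\,lim\,inf}_{t\to0}\int\sqrt{\vt(t)\vt^0}\ge\int\vt^0$. By \eqref{eq:total} and the weak continuity of $u$, we also have $\operatorname{ess\,lim\,sup}_{t\to0}\int\vt(t)\le\int\vt^0$. Hence $\sqrt{\vt(t)}\to\sqrt{\vt^0}$ in $L^2$ outside a null set of times, which gives the required convergence in $L^1$.
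\end{proof}

\begin{proposition}[Local effective solutions]\label{prop:local}
Let $d=3$, let $\mu$ be smooth and assume \eqref{eq:absorption}. Let $f\in L^\infty_tH^3_x$ and $u_0,\vt_0\in H^4(\T^3)$, with $\Div u_0=0$, $|u_0|^2<\Lambda$ and $\vt_0>1$. On some interval $[0,T_*]$, system \eqref{eq:limit} has a solution with these data that satisfies the hypotheses of Theorem~\ref{thm:3d}.
\end{proposition}
\begin{proof}
Multiply $F$ by a cutoff that equals one near the range of the data, so that it becomes smooth on $\R^4$. Use the Fourier--Galerkin approximation of \eqref{eq:limit}, and let $N=\|u\|_{H^4}^2+\|\vt\|_{H^4}^2$. For multi-indices $|\alpha|\le4$,
\[
 \|\partial^\alpha(\mu(\vt)\D u)-\mu(\vt)\partial^\alpha\D u\|_2\le C\|\mu(\vt)\|_{H^4}\|u\|_{H^4}.
\]
Since $H^3$ is an algebra, all other nonlinear terms are bounded in $H^3$ by a function of $N$. The differentiated energy identities and Young's inequality give $N'\le\Gamma(N)$, with $\Gamma$ continuous and independent of the dimension. On a common interval, the approximations are thus bounded in $L^\infty_tH^4_x$, and their time derivatives in $L^\infty_tH^2_x$. A subsequence converges in $C_tH^3_x$ to a Lipschitz solution. On a shorter interval, its values remain in the set where the cutoff equals one.
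\end{proof}

\end{document}
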